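\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Prog}{\mathcal{P}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\Off}{\mathrm{Off}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\head}{\mathit{head}}
\newcommand{\body}{\mathit{body}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\klaus}{\mathrel{{:}-}}
\newcommand{\sms}{\models_{\mathrm{SMS}}}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
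\newtheorem{lemma}{Lemma}[section]

\title{First-order answer set programming\\ as countermodel search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schubert and Urzyczyn showed that stable entailment for first-order answer
set programs and intuitionistic provability of bounded-arity $\Sigma_1$
formulas translate into each other in polynomial time, and that unary
predicates suffice. We give a short, self-contained proof of this theorem.
Both translations are explicit, and both are verified in Kripke models by
means of one lemma on small countermodels. The argument uses neither
normalization of proofs nor the known complexity of the two problems.
\end{abstract}

\tableofcontents

\section{Introduction}

A logic program without negation answers a query by finding a constructive
proof of it. For programs with negation under the stable model semantics
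(SMS) no such reading is apparent, since an atom is entailed when it lies in
every answer set. Schubert and Urzyczyn~\cite{su18} showed that a
constructive counterpart exists nevertheless. It is the bounded-arity part
of the level $\Sigma_1$ of the Mints hierarchy in intuitionistic predicate
logic~\cite{suz16}.

Their theorem asserts that two translations can be computed in polynomial
time. The first takes a program $\Prog$, with predicates of any arity, and a
ground atom~$\Omega$. It returns a $\Sigma_1$ formula with unary predicates
which is provable if and only if $\Prog$ entails $\Omega$
(Proposition~\ref{prop:first} below). The second takes a $\Sigma_1$ formula
$\varphi$ whose predicates have arity at most a fixed number~$r$. It returns
a program which has a stable model if and only if $\varphi$ is unprovable
(Proposition~\ref{prop:second}).

The proof in~\cite{su18} follows the search for a long normal proof. The
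first translation has thirteen groups of axioms. Its verification treats two
kinds of instability separately, and the harder kind calls for infinite
refutation trees, loop detection, and an invariant on proof environments.
The second translation has sixteen groups of clauses, which describe a
certificate of unprovability called a refutation soup. Two further steps are
imported from~\cite{suz16}: the passage to unary predicates and the
exponential bound on the size of a soup. The theorem also follows from the
co-\textsc{Nexptime}-completeness of both problems~\cite{dantsin,suz16}, but
that only moves the work into the completeness proofs.

We prove the whole theorem, including the steps that were imported, by
working with Kripke models instead of proofs. In the first direction, six
groups of classical universal axioms describe a stable model together with
an order in which its atoms are derived. Once the order is part of the
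model, there are no loops to detect. A single substitution then turns the
axioms into a monadic intuitionistic formula. In the second direction, six
groups of clauses guess a Kripke model and evaluate $\varphi$ in it. The only
result we use without proof is the soundness of Kripke semantics.

The ingredients have known origins. Lemma~\ref{lem:support} is the
characterization of stable models as well-supported models, due to
Elkan~\cite{elkan} and Fages~\cite{fages}. Our classical axioms are a
Skolemized variant of the ordered completion of Asuncion, Lin, Zhang and
Zhou~\cite{alzz}. The substitution combines a negative translation, in which
an atom plays the role of falsity, with Kripke's simulation of a relation by
unary predicates~\cite{kripke62}; for intuitionistic reductions to unary
predicates see~\cite{rs19,suz16}. Lemma~\ref{lem:small} is the Kripke-model
counterpart of the bound on soups in~\cite{suz16}. It uses worlds that are
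maximal for refuting an atom, a device familiar from the study of
disjunction-free propositional logic~\cite{rhj}. Finally,
Fiorentini~\cite{fiorentini} used answer set programs to generate Kripke
countermodels of propositional formulas. Our contribution is to assemble
these ideas into a short proof.

\section{Programs, formulas and models}\label{sec:prelim}

\paragraph{Stable models:}
There are no function symbols, so the arguments of an atom are variables or
constants. An expression without variables is \emph{ground}. A
\emph{clause}~$K$ has the form
\[
\ba\klaus \bb_1,\dots,\bb_p,\neg\bb'_1,\dots,\neg\bb'_q,
\]
where $\ba,\bb_i,\bb'_j$ are atoms. We put $\head(K)=\ba$ and
$\pos(K)=\{\bb_1,\dots,\bb_p\}$, and we write $\body(K)$ for the classical
conjunction of the right-hand side. A \emph{program} $\Prog$ is given by
finitely many clauses and a nonempty finite set $D$ of constants, its
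\emph{domain}, which contains the constants of the clauses. The \emph{ground
clauses} of $\Prog$ are the instances of its clauses over~$D$, and $B(\Prog)$
is the set of ground atoms built from $D$ and the predicates of~$\Prog$.

We identify a set of ground atoms with the Boolean valuation that makes just
these atoms true. For $\Mm\subseteq B(\Prog)$, let $I(\Prog,\Mm)$ be the least
set $I$ with the following \emph{closure property}: if $K$ is a ground clause,
$\pos(K)\subseteq I$, and no atom negated in $K$ is in $\Mm$, then
$\head(K)\in I$. The set $\Mm$ is a \emph{stable model} if $\Mm=I(\Prog,\Mm)$.
We write $\Prog\sms\Omega$ if the ground atom $\Omega$ belongs to all stable
models of~$\Prog$.

\begin{lemma}\label{lem:support}
A set $\Mm\subseteq B(\Prog)$ is a stable model if and only if
\begin{enumerate}
\item[(i)] every ground clause whose body is true in $\Mm$ has its head in
$\Mm$; and
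\item[(ii)] for some strict partial order $\prec$ on $B(\Prog)$, every
$\ba\in\Mm$ has a \emph{support}, that is, a ground clause $K$ with head
$\ba$, with body true in $\Mm$, and with $\bb\prec\ba$ for all
$\bb\in\pos(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) says that $\Mm$ itself has the closure property. If $\Mm$ is
stable then (i) holds, and for (ii) we generate $I(\Prog,\Mm)$ one atom at a
time and order its atoms by the time of their appearance. Conversely, (i)
gives $I(\Prog,\Mm)\subseteq\Mm$. Condition (ii) gives
$\Mm\subseteq I(\Prog,\Mm)$ by induction along $\prec$, which is well-founded
because $B(\Prog)$ is finite.
\end{proof}

\paragraph{The class $\Sigma_1$:}
Intuitionistic formulas are built from atoms with $\to$ and $\forall$. The
symbol $\vdash$ denotes derivability by the usual introduction and
elimination rules for these two connectives. The classes $\Sigma_1$ and
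$\Pi_1$ are generated by the grammar
\[
\Sigma_1::=\ba\mid\Pi_1\to\Sigma_1,
\qquad\qquad
\Pi_1::=\ba\mid\Sigma_1\to\Pi_1\mid\forall x\,\Pi_1 .
\]
Quantifier-free formulas belong to both classes. With arrows grouped to the
right, a $\Sigma_1$ formula reads $\tau_1\to\cdots\to\tau_q\to\ba$, where
$\tau_i\in\Pi_1$. The atom $\ba$ is its \emph{target}.

As in~\cite{su18}, we regard the free variables of a formula to be proved as
constants, assume that none of them is also bound, and keep the word
``variable'' for the others. A \emph{sentence over $D$} is a formula with no
free variables and with all its constants in~$D$.

\paragraph{Kripke models:}
Let $D$ be a nonempty finite set of constants. A \emph{Kripke model over $D$}
is a preordered set of \emph{worlds} with a relation $w\Vdash\ba$ (``$w$
forces $\ba$'') between worlds and ground atoms over~$D$. The relation must be
monotone: $w\Vdash\ba$ and $w\le v$ imply $v\Vdash\ba$. It extends to
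sentences over $D$ by
\begin{align*}
w\Vdash\alpha\to\beta &\quad\text{iff}\quad
  \text{every $v\ge w$ that forces $\alpha$ also forces $\beta$;}\\
w\Vdash\forall x\,\alpha &\quad\text{iff}\quad
  w\Vdash\alpha[x:=c]\text{ for all }c\in D,
\end{align*}
and the extension is again monotone. A \emph{countermodel} of a sentence is a
Kripke model in which some world does not force it. By the soundness
theorem~\cite{kripke65}, a provable sentence has no countermodel. For
$\Sigma_1$ sentences we have a converse with a bound.

\begin{lemma}\label{lem:small}
Let $\varphi$ be an unprovable $\Sigma_1$ sentence over $D$. Let $S$ be the
set of sentences obtained from subformulas of $\varphi$ by substituting
elements of $D$ for their free variables. If $S$ has $s$ elements, of which
$N$ are atoms, then $\varphi$ has a partially ordered countermodel over $D$
with at most $s^N$ worlds.
\end{lemma}

\begin{proof}
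Suppose that $\Gamma\subseteq S$, that
$\sigma=\tau_1\to\cdots\to\tau_q\to\ba$ is a $\Sigma_1$ sentence in $S$, and
that $\Gamma\nvdash\sigma$. Then $\Gamma\cup\{\tau_1,\dots,\tau_q\}$ does not
prove~$\ba$. Fix an extension of this set to a maximal subset of $S$ that does
not prove $\ba$, and denote it by $\Gamma\cdot\sigma$. As worlds we take
$\varnothing\cdot\varphi$ and all sets obtained from it by iterating this
partial operation. They are ordered by inclusion, and a world forces exactly
the atoms that it proves.

We show by induction on the length of $\alpha\in S$ that, for every
world~$\Gamma$,
\begin{enumerate}
\item[(a)] if $\alpha\in\Pi_1$ and $\Gamma\vdash\alpha$, then
$\Gamma\Vdash\alpha$;
\item[(b)] if $\alpha\in\Sigma_1$ and $\Gamma\Vdash\alpha$, then
$\Gamma\vdash\alpha$.
\end{enumerate}
Part (a) holds for atoms by definition. If $\alpha=\forall x\,\beta$, then
$\Gamma$ proves, and hence forces, each $\beta[x:=c]$. If
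$\alpha=\sigma\to\beta$, then a world $\Delta\supseteq\Gamma$ that forces
$\sigma$ proves $\sigma$ by~(b), so it proves $\beta$, and it forces $\beta$
by~(a). For part (b), let $\alpha=\tau_1\to\cdots\to\tau_q\to\ba$ and
$\Gamma\nvdash\alpha$. The world $\Gamma\cdot\alpha$ forces all $\tau_i$
by~(a), and it does not force~$\ba$. So it does not force $\alpha$, and
neither does~$\Gamma$. This completes the induction. The last argument also
shows that $\varnothing\cdot\varphi\nVdash\varphi$.

It remains to count the worlds. Each of them ends a sequence
$\Gamma_0,\dots,\Gamma_k$, where $\Gamma_0=\varnothing\cdot\sigma_0$ with
$\sigma_0=\varphi$, and $\Gamma_i=\Gamma_{i-1}\cdot\sigma_i$ for $i>0$. In a
shortest such sequence $\Gamma_0\subsetneq\cdots\subsetneq\Gamma_k$. The target
of $\sigma_i$ is not provable from $\Gamma_i$, but by maximality it is provable
from every $\Gamma_j$ with $j>i$. So these $k+1$ targets are different atoms of
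$S$, and $k<N$. The world is determined by $\sigma_1,\dots,\sigma_k$, hence
there are at most $1+s+\cdots+s^{N-1}\le Ns^{N-1}\le s^N$ worlds.
\end{proof}

\section{Stable entailment as monadic provability}\label{sec:first}

Fix a program $\Prog$ with domain $D$, and a ground atom~$\Omega$. Let
$\vec x=x_1\dots x_m$ list all variables of~$\Prog$. We first describe the
stable models that omit $\Omega$ by a classical quantifier-free
formula~$\theta$, and then turn $\theta$ into the required formula~$\varphi$.

\paragraph{The classical axioms:}
We write classical formulas with $\to$ and $\bot$, reading $\neg\alpha$,
$\alpha\vee\beta$ and $\alpha\wedge\beta$ as $\alpha\to\bot$,
$\neg\alpha\to\beta$ and $\neg(\alpha\to\neg\beta)$. The empty disjunction is
$\bot$ and the empty conjunction is $\neg\bot$. Expanding these abbreviations
increases the length only linearly. A \emph{model} of a quantifier-free
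formula is a set of ground atoms that satisfies all its ground instances
over~$D$.

Besides the predicates of $\Prog$, the formula $\theta$ uses the following new
ones.
\begin{itemize}
\item A binary predicate $\Eq$, meant as equality.
\item For each pair $\rP,\rQ$ of predicates of $\Prog$, a predicate
$\prec_{\rP\rQ}$. We write its atoms $\prec_{\rP\rQ}(\vec u,\vec v\,)$ as
$\rP(\vec u)\prec\rQ(\vec v\,)$.
\item For each predicate $\rR$ of $\Prog$ and each $j=1,\dots,m$, a predicate
$\rY_{\rR,j}$. The atom $\rY_{\rR,j}(\vec z,c)$ is meant as ``$x_j$ has the
value $c$ in the support of $\rR(\vec z\,)$''.
\end{itemize}
Let $\theta$ be the conjunction of the axioms in Figure~\ref{fig:axioms}. It
can be written down in polynomial time.

\begin{figure}[ht]
\begin{enumerate}
\item $\body(K)\to\head(K)$, \quad for every clause $K$ of $\Prog$.
\item $\neg(\ba\prec\ba)$ \ and \
$(\ba\prec\ba')\wedge(\ba'\prec\ba'')\to(\ba\prec\ba'')$,\\
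where $\ba=\rP(\vec z\,)$, $\ba'=\rQ(\vec z\,')$, $\ba''=\rR(\vec z\,'')$.
\item $\neg\Eq(c,c')$, \quad for all different $c,c'\in D$.
\item $\bigvee_{c\in D}\rY_{\rR,j}(\vec z,c)$, \quad for $j=1,\dots,m$.
\item $\displaystyle
\rR(\vec z\,)\wedge\bigwedge_{j=1}^m\rY_{\rR,j}(\vec z,x_j)\ \to\
\bigvee_K\Bigl(\,\bigwedge_i\Eq(z_i,u^K_i)\wedge\body(K)\wedge
\bigwedge_{\bb\in\pos(K)}\bigl(\bb\prec\rR(\vec z\,)\bigr)\Bigr)$,\\
where $K$ ranges over the clauses of $\Prog$ with a head of the form
$\rR(\vec u^{\,K})$.
\item $\neg\Omega$, \quad provided that $\Omega\in B(\Prog)$.
\end{enumerate}
\caption{The conjuncts of $\theta$. Here $\rP,\rQ,\rR$ range over the
predicates of $\Prog$, and the variables in $\vec z,\vec z\,',\vec z\,''$ are
pairwise different and do not occur in~$\vec x$.}
\label{fig:axioms}
\end{figure}

\begin{lemma}\label{lem:classical}
The formula $\theta$ has a model if and only if $\Prog$ has a stable model
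that does not contain~$\Omega$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\Aa$ be a model of $\theta$, and put
$\Mm=\Aa\cap B(\Prog)$. Then $\Omega\notin\Mm$ by~(6). We apply
Lemma~\ref{lem:support}. Axioms (1) give condition~(i), and axioms (2) make
$\prec$ a strict partial order. Let $\rR(\vec c\,)\in\Mm$. By (4) there is
$\vec e\in D^m$ with $\rY_{\rR,j}(\vec c,e_j)\in\Aa$ for all~$j$. Under the
substitution $[\vec z,\vec x:=\vec c,\vec e\,]$ the premise of (5) is true, so
the disjunct of some clause $K$ is true. By (3), the head of
$K[\vec x:=\vec e\,]$ is $\rR(\vec c\,)$, and the rest of the disjunct says that
this ground clause is a support.

$(\Leftarrow)$ Let $\Mm$ be stable with $\Omega\notin\Mm$, and take $\prec$ from
Lemma~\ref{lem:support}. To each $\rR(\vec c\,)\in B(\Prog)$ assign a tuple
$\vec e\in D^m$. If the atom is in $\Mm$, choose $\vec e$ so that some
$K[\vec x:=\vec e\,]$ is its support; otherwise choose it arbitrarily. Extend
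$\Mm$ by interpreting $\Eq$ as equality, $\prec$ as the given order, and
$\rY_{\rR,j}(\vec c,c')$ as $c'=e_j$. Axioms (1)--(4) and (6) hold. In a ground
instance of (5) with a true premise, $\rR(\vec z\,)$ becomes an atom of $\Mm$ and
$\vec x$ becomes the tuple assigned to it. The disjunct that corresponds to its
support is then true.
\end{proof}

\paragraph{The monadic formula:}
Take unary predicates $\rX_1,\rX_2,\dots$, nullary predicates $\bullet$ and
$\circ$, and a nullary predicate $\widehat\rR$ for each predicate $\rR$
of~$\theta$. Define
\begin{align*}
\rR(t_1,\dots,t_k)^* &=
 \bigl(\widehat\rR\to\rX_1(t_1)\to\cdots\to\rX_k(t_k)\to\circ\bigr)\to\bullet,\\
\bot^* &=\bullet,\\
(\alpha\to\beta)^* &=\alpha^*\to\beta^* .
\end{align*}
With $\vec y$ listing the variables of $\theta$, put
\[
\varphi=(\forall\vec y\;\theta^*)\to\bullet .
\]
This is a $\Sigma_1$ sentence over $D$, computable in polynomial time. To have
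unary predicates only, fix $c_0\in D$ and read each nullary letter $p$ as an
abbreviation of a unary atom $p(c_0)$. The argument below is the same under
either reading.

Call a world $w$ of a Kripke model over $D$ \emph{critical} if $w$ does not
force $\bullet$, but every other world $v\ge w$ does. Let $\Aa_w$ be the set of
ground atoms $\ba$ in the language of $\theta$ such that $w\Vdash\ba^*$.

\begin{lemma}\label{lem:critical}
A critical world $w$ forces $\forall\vec y\;\theta^*$ if and only if $\Aa_w$ is
a model of~$\theta$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be ground classical formulas. Since $\beta^*$ has target
$\bullet$, it is forced at all worlds $v\ge w$ other than~$w$. Hence
$w\Vdash\alpha^*\to\beta^*$ if and only if $w\nVdash\alpha^*$ or
$w\Vdash\beta^*$. Also $w\nVdash\bot^*$. By induction, $w\Vdash\alpha^*$ if and
only if $\alpha$ is true in~$\Aa_w$. Apply this to the ground instances of
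$\theta$, noting that $^*$ commutes with substitution.
\end{proof}

\begin{proposition}\label{prop:first}
We have $\Prog\sms\Omega$ if and only if $\,\vdash\varphi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classical} it suffices to show that $\varphi$ is unprovable
if and only if $\theta$ has a model.

$(\Rightarrow)$ Lemma~\ref{lem:small} gives a finite, partially ordered Kripke
model over $D$ in which some world forces $\forall\vec y\;\theta^*$ but
not~$\bullet$. A maximal such world $w$ is critical, by monotonicity. So $\Aa_w$
is a model of $\theta$ by Lemma~\ref{lem:critical}.

$(\Leftarrow)$ Let $\Aa$ be a model of $\theta$. Take a root $w$ that forces no
atom, and above it pairwise incomparable worlds $v_\ba$, one for each
$\ba\in\Aa$. For $\ba=\rR(c_1,\dots,c_k)$, the world $v_\ba$ forces $\bullet$,
the atoms
\[
\widehat\rR,\ \rX_1(c_1),\ \dots,\ \rX_k(c_k), \tag{$\dagger$}
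\]
and no other atom. The root is critical.

Now let $\ba=\rR(c_1,\dots,c_k)$ be any ground atom in the language
of~$\theta$. The root forces $\ba^*$ if and only if it does not force the
premise of~$\ba^*$. As $\circ$ is forced nowhere, this means that some world
forces all the atoms~$(\dagger)$. These atoms determine $\ba$, so such a world
exists exactly when $\ba\in\Aa$. Thus $\Aa_w=\Aa$, and
$w\Vdash\forall\vec y\;\theta^*$ by Lemma~\ref{lem:critical}. Hence
$w\nVdash\varphi$, and $\varphi$ is unprovable by soundness.
\end{proof}

\section{Countermodels into programs}\label{sec:second}

Fix $r$, and let $\varphi$ now be any $\Sigma_1$ formula of length $n$ with
predicates of arity at most~$r$. Let $\vec x=x_1\dots x_m$ list its bound
variables. Let $D$ consist of its constants and two new ones, so that $d=|D|$
satisfies $2\le d\le n+2$. We define a program $\Prog$ with domain $D$ whose
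stable models describe countermodels of~$\varphi$.

In the notation of Lemma~\ref{lem:small} we have $s\le nd^{\,n}\le d^{\,2n}$
and $N\le nd^{\,r}$. Therefore
\[
s^N\le d^{\,\ell},\qquad\text{where }\ \ell=2n^2d^{\,r}
\]
is polynomial in~$n$. We can thus use tuples in $D^\ell$ as worlds. Fix one such
tuple~$w_0$.

\paragraph{The predicates of $\Prog$:}
In clauses, $w$ and $v$ stand for disjoint vectors of $\ell$ different new
variables. The predicates and their intended meanings are:
\begin{itemize}
\item $\Edge(w,v)$, \quad ``there is an edge from $w$ to $v$'';
\item $\Off_\rP(w,\vec z\,)$, for each predicate $\rP$ of $\varphi$, \quad
``$\rP(\vec z\,)$ is declared false at $w$'';
\item $\overline{\Edge}$ and $\overline{\Off}_\rP$, \quad the complements of the
above;
\item $\Fail_\alpha(w,\vec x)$, for each subformula $\alpha$ of $\varphi$, \quad
``$w$ does not force $\alpha$ under the given values of $\vec x$\,'';
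\item a nullary $\Omega$, used to reject a model.
\end{itemize}

\paragraph{The program:}
In (1), the atom $\bg$ is $\Edge(w,v)$ or one of the $\Off_\rP(w,\vec z\,)$, and
$\overline\bg$ is its overlined version. The variables $\vec z$ and $y$ are new
and pairwise different. In (2)--(5), the subscript of the head ranges over the
subformulas of $\varphi$ of the displayed shape.
\begin{enumerate}
\item $\bg\klaus\neg\overline\bg$ \quad and \quad
$\overline\bg\klaus\neg\bg$;
\item $\Fail_{\rP(\vec t\,)}(w,\vec x)\klaus\Off_\rP(w,\vec t\,)$;
\item $\Fail_{\beta\to\gamma}(w,\vec x)\klaus
\Fail_\gamma(w,\vec x),\ \neg\Fail_\beta(w,\vec x)$;
\item $\Fail_{\forall x_i\beta}(w,\vec x)\klaus
\Fail_\beta(w,\vec x[x_i:=y])$;
\item $\Fail_\alpha(w,\vec x)\klaus\Edge(w,v),\ \Fail_\alpha(v,\vec x)$;
\item $\Omega\klaus\neg\Fail_\varphi(w_0,\vec x),\ \neg\Omega$.
\end{enumerate}
There are $O(n)$ clauses with $O(\ell)$ symbols each, and they can be written
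down in polynomial time.

\paragraph{Reading off a Kripke model:}
From now on $w$ and $v$ denote elements of~$D^\ell$. A \emph{guess} is a set $G$
obtained by choosing exactly one atom from each ground pair
$\bg,\overline\bg$. It defines a Kripke model $\Kk_G$ over $D$ with $D^\ell$ as
the set of worlds. The preorder is the reflexive and transitive closure of
$\Edge$, and
\[
w\Vdash\rP(\vec c\,)\quad\text{iff}\quad
\Off_\rP(v,\vec c\,)\notin G\text{ for all }v\ge w .
\]
Every Kripke model over $D$ with these worlds, for the predicates of $\varphi$,
is of this form: take $\le$ for $\Edge$ and $\nVdash$ for $\Off$. We put
\[
\Mm_G=G\cup\{\Fail_\alpha(w,\vec c\,)\mid
 w\nVdash\alpha[\vec x:=\vec c\,]\text{ in }\Kk_G\}.
\]

\begin{lemma}\label{lem:program}
The stable models of $\Prog$ are exactly the sets $\Mm_G$, where $G$ is a guess
such that $w_0\nVdash\varphi$ in~$\Kk_G$.
\end{lemma}

\begin{proof}
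Let $\Mm\subseteq B(\Prog)$ and $I=I(\Prog,\Mm)$. By (1), we have $\bg\in I$ iff
$\overline\bg\notin\Mm$, and $\overline\bg\in I$ iff $\bg\notin\Mm$. So $\Mm$
and $I$ agree on the atoms $\bg,\overline\bg$ if and only if those in $\Mm$ form
a guess. Assume from now on that they form a guess~$G$.

Say that a set is \emph{right about $\alpha$} if it has the same $\Fail_\alpha$
atoms as~$\Mm_G$. We claim that if both $\Mm$ and $I$ are right about the
immediate subformulas of $\alpha$, then $I$ is right about~$\alpha$. Fix
$\vec c$, and let $\alpha'=\alpha[\vec x:=\vec c\,]$. Exactly one of (2)--(4)
applies to $\alpha$. It yields $\Fail_\alpha(v,\vec c\,)$ precisely when,
respectively,
\begin{itemize}
\item the atom $\alpha'$ is declared false at $v$ by $G$;
\item $v$ forces the premise of the implication $\alpha'$ but not its
conclusion;
\item $v$ does not force some instance of the universal sentence $\alpha'$.
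\end{itemize}
The only other clause for $\Fail_\alpha$ is (5), which closes this set of worlds
downwards. In each case the result is the set of worlds that do not force
$\alpha'$, by the definition of forcing and, in the last case, by monotonicity.
This proves the claim. Induction on $\alpha$ now gives two facts. If $\Mm=I$,
then $\Mm$ is right about all~$\alpha$. If $\Mm=\Mm_G$, then $I$ is right about
all~$\alpha$.

Finally, by (6), we have $\Omega\in I$ iff $\Omega\notin\Mm$ and some
$\Fail_\varphi(w_0,\vec c\,)$ is not in~$\Mm$. So when $\Mm$ is right about
$\varphi$, the sets $\Mm$ and $I$ agree on $\Omega$ if and only if
$\Omega\notin\Mm$ and $w_0\nVdash\varphi$. Altogether, $\Mm=I$ if and only if
$\Mm=\Mm_G$ and $w_0\nVdash\varphi$.
\end{proof}

\begin{proposition}\label{prop:second}
The formula $\varphi$ is unprovable if and only if $\Prog$ has a stable model.
\end{proposition}

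\begin{proof}
If $\varphi$ is unprovable, then by Lemma~\ref{lem:small} it has a countermodel
with at most $d^{\,\ell}$ worlds. After adding isolated worlds and renaming, we
may assume that the set of worlds is $D^\ell$ and that $w_0\nVdash\varphi$. This
model is some $\Kk_G$, and $\Mm_G$ is stable by Lemma~\ref{lem:program}.
Conversely, by the same lemma a stable model yields a countermodel, so $\varphi$
is unprovable by soundness.
\end{proof}

No stable model of $\Prog$ contains $\Omega$, so Proposition~\ref{prop:second}
also says that $\vdash\varphi$ if and only if $\Prog\sms\Omega$. Together with
Proposition~\ref{prop:first}, this gives the theorem of~\cite{su18}.

\begin{corollary}
For every fixed $r\ge1$, and in particular for $r=1$, there are polynomial time
translations in both directions between SMS entailment and provability of
$\Sigma_1$ formulas with predicates of arity at most~$r$.
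\end{corollary}

\section*{Conclusion}

We have obtained the equivalence of first-order answer set programming and
bounded-arity $\Sigma_1$ provability by passing between stable models and
Kripke countermodels. The proof also shows how little of the logic is needed.
The formula of Section~\ref{sec:first} has a single block of quantifiers, and if
it is unprovable then it has a countermodel consisting of a root and its leaves.
In the other direction, the bound on arity is used only in the estimate
$N\le nd^{\,r}$, which keeps the names of worlds short.

Our translations are different from those of~\cite{su18}. Schubert and Urzyczyn
designed theirs so that the individual steps of proof search can be read as
operations on a database, and we do not give such an operational account. Their
reading of an answer set as a refutation is kept, with a countermodel serving as
the refutation.

\end{document}
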